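\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bC{{\mathbb C}}
\newcommand\bH{{\mathbb H}}
\newcommand\bR{{\mathbb R}}
\newcommand\om{{\omega}}
\newcommand\al{{\alpha}}
\newcommand\wti[1]{{\widetilde{#1}}}
\newcommand\im{\operatorname{im}}
\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}{Remark}[subsection]
\numberwithin{equation}{subsection}

\begin{document}

\title{Normal operators and one $W$-type modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciubotaru and Moy proved that the Dirac operator vanishes on every hermitian
module of a graded affine Hecke algebra that is irreducible under the
reflection group $W$, and deduced the Dirac cohomology and the central
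character of such a module. We give an elementary proof, valid for all finite
real reflection groups and all real parameters. By Schur's lemma, a minuscule
weight acts by a normal operator, and the rest is linear algebra. No
structure theory of Hecke algebra modules is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Through the work of Borel \cite{Bo}, Lusztig \cite{L}, and Barbasch and Moy
\cite{BM1,BM2}, the unitary Iwahori-spherical representations of a split
reductive $p$-adic group can be studied as modules for graded affine Hecke
algebras $\bH$. Representations in which only one $K$-type has Iwahori fixed
vectors lead in this way to the one $W$-type modules: the hermitian
$\bH$-modules on which the Weyl group already acts irreducibly.

These modules were classified in \cite{BM3}. The basic fact about them is
that the skew-adjoint part $\wti\om$ of each polynomial generator $\om$ of
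$\bH$ acts by zero. It is implicit in \cite{BM3} under a hypothesis on
restrictions to maximal parabolic subgroups, and Ciubotaru and Moy proved it
in general \cite[Proposition 3.1.1]{CM}. They concluded that the Dirac
operator of \cite{BCT} is zero on these modules, which determines their Dirac
cohomology and central character
\cite[Proposition 3.3.1, Corollary 3.3.1]{CM}. The same fact underlies the
recent computation of extension groups in \cite{Ch}.

The argument in \cite{CM} constructs a second invariant form, for which
$\wti\om$ is self-adjoint. This takes two results from the representation
theory of $\bH$: the reduction of unitary modules to real central character
by parabolic induction, and the classification of irreducible hermitian
modules.

The proof given here, in Theorem \ref{t:main}, uses neither result and works
with the given form only. If $-1\in W$, the vanishing is immediate, as was
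already seen in \cite[section 3.2]{CM}. For the other irreducible Weyl
groups there is a minuscule weight, and we observe that it acts by a normal
operator. The matrix case of Fuglede's theorem \cite{F} then makes all the
$\wti\om$ commute, and a look at their joint eigenspaces shows that they are
zero. The use of a maximal parabolic subgroup, here the stabilizer of the
minuscule weight, goes back to \cite{BM3}, but we need no hypothesis on the
restriction to it.

The statements about Dirac cohomology and central characters follow in
Corollary \ref{c:dirac}. We do not repeat the tensor product calculations by
which \cite{CM} evaluates that corollary in each type. Section
\ref{sec:3.3}, which is not needed for these results, shows that for Weyl
groups the distinction of cases can also be removed.

\section{The graded Hecke algebra and its Dirac operator}\label{sec:2}

This section fixes notation. The identities in section \ref{sec:2.2} are
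standard (see \cite{BCT}), and we include their verification.

\subsection{Root systems}\label{sec:2.1}
Let $\Phi$ be a reduced root system spanning a Euclidean space $V$. It may be
reducible or noncrystallographic. Write $\al^\vee(\om)=2(\al,\om)/(\al,\al)$,
so that $s_\al(\om)=\om-\al^\vee(\om)\al$, and let $W$ be the group
generated by these reflections. Fix positive roots $\Phi^+$, with simple
roots $\Pi$ and longest element $w_0$, and a $W$-invariant function
$k:\Phi\to\bR$.

We use two entries from the tables of root systems. If $\Phi$ is irreducible
and $-1\notin W$, then $\Phi$ has type $A_n$, $D_n$, $E_6$, or $I_2(m)$
\cite[sections 3.7, 3.19]{H}. In the first three types, the first
fundamental weight $\lambda$ is minuscule: $\beta^\vee(\lambda)\in\{0,1\}$
for all $\beta\in\Phi^+$ \cite[Plates I, IV, V]{Bou}.

\subsection{The algebra $\bH$}\label{sec:2.2}
The graded affine Hecke algebra $\bH$ of \cite{L} is generated by the group
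algebra $\bC[W]=\bigoplus_w\bC t_w$ and the symmetric algebra $S(V_\bC)$,
subject to
\begin{equation}\label{e:cross}
\om\, t_{s_\al}-t_{s_\al}\,s_\al(\om)=k_\al\al^\vee(\om),
\qquad \om\in V,\ \al\in\Pi.
\end{equation}
Its center is $Z(\bH)=S(V_\bC)^W$. It has a conjugate linear anti-involution
given by $t_w^*=t_{w^{-1}}$ and $\om^*=-t_{w_0}w_0(\om)t_{w_0}$ for
$\om\in V$. Set
\begin{equation}\label{e:p}
p_\om=\frac12\sum_{\beta\in\Phi^+}k_\beta\beta^\vee(\om)\,t_{s_\beta},
\qquad \wti\om=\om-p_\om.
\end{equation}
A simple reflection $s_\al$ negates $\al$ and permutes the other positive
roots, so
\begin{equation}\label{e:pcross}
p_\om t_{s_\al}-t_{s_\al}p_{s_\al(\om)}=k_\al\al^\vee(\om),
\qquad \al\in\Pi.
\end{equation}
Subtracting this from (\ref{e:cross}) gives
\begin{equation}\label{e:equiv}
t_w\,\wti\om\, t_w^{-1}=\wti{w(\om)},\qquad w\in W.
\end{equation}
Since $w_0\Phi^+=-\Phi^+$, we also have $t_{w_0}p_{w_0(\om)}t_{w_0}=-p_\om$.
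Together with (\ref{e:equiv}), this yields
\begin{equation}\label{e:star}
\om^*=p_\om-\wti\om,\qquad p_\om^*=p_\om,\qquad \wti\om^*=-\wti\om.
\end{equation}

\begin{definition}
An $\bH$-module $(\pi,X)$ is hermitian if it has a nondegenerate hermitian
form for which $\pi(h^*)$ is the adjoint of $\pi(h)$ for all $h\in\bH$, and
unitary if the form can be taken positive definite. A one $W$-type module is
a hermitian module whose restriction to $W$ is irreducible.
\end{definition}

A nonzero invariant hermitian form on an irreducible $W$-representation is
definite. Hence one $W$-type modules are unitary.

\subsection{The Dirac operator}\label{sec:2.3}
Let $C(V)$ be the Clifford algebra of $V$, let $\wti W\subset C(V)$ be the
pin double cover of $W$, and let $S$ be a spin module, i.e., a simple complex
$C(V)$-module. For an orthonormal basis $\{\om_i\}$ of $V$, the Dirac element
of \cite{BCT} is
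\begin{equation}
\mathcal D=\sum_i\wti\om_i\otimes\om_i\in\bH\otimes C(V).
\end{equation}
If $X$ is an $\bH$-module, $\mathcal D$ acts on $X\otimes S$ by an operator
$D_X$, and the Dirac cohomology is the $\wti W$-representation
$H^D(X)=\ker D_X/(\ker D_X\cap\im D_X)$.

The central characters attached to $\wti W$-representations are defined as
follows. Let $\Delta:\bC[\wti W]\to\bH\otimes C(V)$ send a lift $\wti w$ of
$w$ to $t_w\otimes\wti w$. In \cite{BCT}, a homomorphism $\zeta$ from
$Z(\bH)$ to the center of $\bC[\wti W]$ is constructed such that
\begin{equation}\label{e:zeta}
z\otimes1-\Delta(\zeta(z))\in
\mathcal D\,(\bH\otimes C(V))+(\bH\otimes C(V))\,\mathcal D,
\qquad z\in Z(\bH).
\end{equation}
For an irreducible genuine $\wti W$-representation $\wti\sigma$, one sets
$\chi^{\wti\sigma}(z)=\wti\sigma(\zeta(z))$. This construction enters only
in the last assertion of Corollary \ref{c:dirac}.

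\section{Modules with one $W$-type}\label{sec:3}

Given a finite dimensional unitary module $(\pi,X)$, write $\sigma$ for its
restriction to $W$, and put
\[
T_\om=\pi(\om),\qquad P_\om=\pi(p_\om),\qquad A_\om=\pi(\wti\om),
\qquad \om\in V.
\]
The operators $T_\om$ commute with one another. By (\ref{e:star}) and
(\ref{e:equiv}),
\[
T_\om=P_\om+A_\om,\qquad T_\om^*=P_\om-A_\om,\qquad
\sigma(w)A_\om\sigma(w)^{-1}=A_{w(\om)}.
\]
In particular, $A_\om$ commutes with every element of $W$ that fixes $\om$.

\subsection{Vanishing of $\wti\om$}\label{sec:3.1}

\begin{theorem}\label{t:main}
If $(\pi,X)$ is a one $W$-type module, then $\pi(\wti\om)=0$ for all
$\om\in V$. An irreducible $W$-representation $\sigma$ extends to a one
$W$-type module if and only if the operators $\sigma(p_\om)$, $\om\in V$,
commute. The extension is then unique, and is given by
$\pi(\om)=\sigma(p_\om)$.
\end{theorem}

\begin{proof}
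By Schur's lemma, the center of $\bC[W]$ acts on $X$ by scalars.

\smallskip
\noindent\emph{Step 1. The span $V_1$ of each irreducible component of $\Phi$
contains a vector $\lambda\ne0$ with $[A_\lambda,P_\lambda]=0$.}
Let $W_1$ be the reflection group of the component.

If $W_1$ contains $-1_{V_1}$, this element is central in $W$. Conjugating by
it gives $A_\lambda=-A_\lambda$, so $A_\lambda=0$ for every $\lambda\in V_1$.

In types $A_n$, $D_n$, $E_6$, take $\lambda$ minuscule. Then
\begin{equation}\label{e:minuscule}
2p_\lambda=\sum_{\beta\in\Phi^+}k_\beta t_{s_\beta}
-\sum_{\beta\in\Phi^+,\ s_\beta(\lambda)=\lambda}k_\beta t_{s_\beta}.
\end{equation}
The first sum acts by a scalar, and each term of the second commutes with
$\wti\lambda$.

In type $I_2(m)$, take $\lambda$ fixed by a simple reflection $s\in W_1$.
Then $p_\lambda\in\bC[W_1]$ commutes with $t_s$, by (\ref{e:pcross}). Under
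$W_1$, the space $X$ is a multiple of one irreducible representation. This
has dimension at most two, and $s$ has no repeated eigenvalue on it. Thus
$P_\lambda$ is a polynomial in $\sigma(s)$, and so commutes with $A_\lambda$.

\smallskip
\noindent\emph{Step 2. The operators $A_\om$ commute.}
For $\lambda$ as in Step 1, $T_\lambda$ is normal. Hence its adjoint is a
polynomial in $T_\lambda$ (diagonalize and interpolate), and so is
$A_\lambda=\frac12(T_\lambda-T_\lambda^*)$. Therefore $A_\lambda$ commutes
with every $T_\om$. Being skew-adjoint, it also commutes with every
$T_\om^*$, hence with every $A_\om$. The vectors $\lambda$ with this last
property form a $W$-stable subspace of $V$. It contains a nonzero vector of
each irreducible summand $V_1$, so it is all of $V$.

\smallskip
\noindent\emph{Step 3. The operators $A_\om$ are zero.}
They are commuting and skew-adjoint, so $X=\bigoplus_{\mu\in V}X_\mu$, where
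$A_\om$ acts on $X_\mu$ by $\sqrt{-1}\,(\mu,\om)$. Moreover,
$\sigma(w)X_\mu=X_{w(\mu)}$. Let $0\ne x\in X_\mu$. Since the sum of all
reflections is central,
\begin{equation}\label{e:sum}
\sum_{\beta\in\Phi^+}\sigma(s_\beta)x\in\bC x\subset X_\mu.
\end{equation}
Suppose $\mu\neq0$, and choose $\al\in\Phi^+$ with $s_\al(\mu)\ne\mu$. As
$s_\al(\mu)-\mu$ is a nonzero multiple of $\al$, no other reflection sends
$\mu$ to $s_\al(\mu)$. The component of the sum (\ref{e:sum}) in
$X_{s_\al(\mu)}$ is then $\sigma(s_\al)x\ne0$, a contradiction. So $X=X_0$,
which is the first assertion.

\smallskip
It follows that $\pi(\om)=\sigma(p_\om)$, so these operators commute and
$\sigma$ determines $\pi$. Conversely, if they commute, then
$\pi(\om)=\sigma(p_\om)$ defines an $\bH$-module by (\ref{e:pcross}). By
(\ref{e:star}), it is unitary for any $W$-invariant inner product.
\end{proof}

\begin{remark}
Irreducibility was used only to make the center of $\bC[W]$ act by scalars.
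Thus $\wti\om$ vanishes on every finite dimensional unitary module whose
restriction to $W$ is isotypic. In type $A$, formula (\ref{e:minuscule}) is
the familiar expression of a Jucys--Murphy element as a difference of two
class sums.
\end{remark}

\subsection{Dirac cohomology and central character}\label{sec:3.2}

\begin{corollary}\label{c:dirac}
Let $X$ be a one $W$-type module with $X|_W=\sigma$, and let $S$ be any spin
module. Then $D_X=0$ and $H^D(X)=\sigma\otimes S$. The central character of
$X$ equals $\chi^{\wti\sigma}$ for every irreducible constituent
$\wti\sigma$ of $\sigma\otimes S$.
\end{corollary}

\begin{proof}
Theorem \ref{t:main} gives $D_X=0$, whence $H^D(X)=X\otimes S$. By
(\ref{e:zeta}), the elements $z\otimes1$ and $\Delta(\zeta(z))$ then act in
the same way on $X\otimes S$, for every $z\in Z(\bH)$. On a copy of
$\wti\sigma$, the first acts by the central character of $X$, and the second
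by $\chi^{\wti\sigma}(z)$.
\end{proof}

\begin{remark}
The central character is also the $W$-orbit of any joint eigenvalue of the
commuting self-adjoint operators $\sigma(p_\om)$. In particular it is real.
This fact, an ingredient of the proof in \cite{CM}, is here a consequence.
\end{remark}

\subsection{A variant without cases}\label{sec:3.3}
For Weyl groups, the next lemma can replace Step 1. It makes no use of the
tables, and its hypothesis, which suffices for Steps 2 and 3, is weaker.

\begin{lemma}
Let $\Phi$ be crystallographic, and let $(\pi,X)$ be a finite dimensional
unitary module on which the sum of each conjugacy class of reflections acts
by a scalar. If $\theta$ is the dominant short root of an irreducible
component of $\Phi$, then $T_\theta$ is normal.
\end{lemma}

\begin{proof}
All sums over $\beta$ are over positive roots. The operator
$E_\beta=A_\beta\sigma(s_\beta)$ is self-adjoint, and
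$[A_\om,\sigma(s_\beta)]=\beta^\vee(\om)E_\beta$. Hence
\begin{equation}\label{e:selfcomm}
[T_\om,T_\om^*]=2[A_\om,P_\om]=\sum_\beta k_\beta\beta^\vee(\om)^2E_\beta.
\end{equation}
By integrality and the Cauchy--Schwarz inequality,
$\beta^\vee(\theta)\in\{0,1\}$ for every positive $\beta\ne\theta$. For any
$W$-invariant function $c$, the operator $A_\theta$ commutes with the scalar
$\sum c_\beta\sigma(s_\beta)$, that is,
\begin{equation}\label{e:schur}
\sum_{(\beta,\theta)\ne0}c_\beta E_\beta=-c_\theta E_\theta.
\end{equation}
Taking $c=k$ and comparing with (\ref{e:selfcomm}) gives
$[T_\theta,T_\theta^*]=2k_\theta E_\theta$.

Now take $c_\beta=4k_\beta/(\beta,\beta)$, so that
$\sum_i[T_{\om_i},T_{\om_i}^*]=\sum_\beta c_\beta E_\beta$. If
$(\beta,\theta)=0$, then $\tr(E_\beta E_\theta)=0$, because
$\sigma(s_\theta)$ commutes with $E_\beta$ and anticommutes with $E_\theta$.
So (\ref{e:schur}) yields
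\begin{equation}\label{e:trace}
\sum_i\tr\big([T_{\om_i},T_{\om_i}^*]\,[T_\theta,T_\theta^*]\big)
=-\frac{8}{(\theta,\theta)}\tr\big((k_\theta E_\theta)^2\big).
\end{equation}
For commuting matrices $T$ and $U$, expanding both sides proves the standard
identity
\[
\tr\big([T,T^*][U,U^*]\big)=\tr\big([T,U^*]\,[T,U^*]^*\big).
\]
Thus the left side of (\ref{e:trace}) is nonnegative. Since
$k_\theta E_\theta$ is self-adjoint, it must be zero, and
$[T_\theta,T_\theta^*]=0$.
\end{proof}

\end{document}
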